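\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Paneitz operator for pinched metrics on three manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a closed three manifold with $R>0$ and
$\int |Rc|^{2}\leq \frac{3}{8}\int R^{2}$, the Paneitz energy of every nonzero
function which vanishes somewhere is positive, unless the manifold is conformal
to the standard sphere. The same holds for metrics with nonnegative Ricci
curvature, and for metrics with positive Yamabe invariant and nonnegative $Q$
curvature. This determines the sign of the Green's function at its pole and gives
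an extremal metric of constant $Q$ curvature in all these conformal classes. The
constant $\frac38$ is sharp. In particular positive Yamabe invariant does not
imply condition NN, which answers a question of Hang and Yang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In dimension three the variational theory of $Q$ curvature depends on the sign of
the Paneitz energy on functions which have a zero. Hang and Yang \cite{HY2}
determined this sign, to second order, for deformations of the standard sphere.
The aim of this article is to determine it under explicit global curvature
assumptions, and to find the exact integral pinching at which positivity is lost.

Throughout, $(M,g)$ is a smooth closed connected Riemannian three manifold with
Ricci curvature $Rc$, scalar curvature $R$, measure $\mu$ and Yamabe invariant
$Y(g)$. Put $J=R/4$ and $A=Rc-Jg$. The $Q$ curvature and the Paneitz operator are
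\begin{equation}\label{eq1.1}
Q=-\Delta J-2|A|^{2}+\tfrac32J^{2},\qquad
Pu=\Delta^{2}u+\dv\big((4A-Jg)\nabla u\big)-\tfrac12Qu .
\end{equation}
The energy $E(u)=\int_{M}Pu\cdot u\,d\mu$ extends to
$H^{2}(M)\subset C^{1/2}(M)$, and $E_{\rho^{-4}g}(u)=E_{g}(\rho u)$ for positive
smooth $\rho$. We write $\lambda_{1}\leq\lambda_{2}\leq\cdots$ for the
eigenvalues of $P$. When $\ker P=0$, $G_{p}=G(p,\cdot)$ is its Green's function.
Following \cite{HY1,HY2}, let
\[
\nu_{p}=\inf\big\{E(u):\|u\|_{L^{2}}=1,\ u(p)=0\big\},\qquad
Y_{4}(g)=\inf_{u>0}E(u)\|u^{-1}\|_{L^{6}}^{2},
\]
where $u\in H^{2}(M)$. The first infimum is achieved, and
$\lambda_{1}\leq\nu_{p}\leq\lambda_{2}$. The metric satisfies \emph{condition NN}
if $\nu_{p}\geq0$ for all $p$, and \emph{condition P} if $\nu_{p}>0$ for all $p$.
Both conditions are conformally invariant. Under condition P, $Y_{4}(g)$ is finite
and achieved \cite{HY1}.

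On the standard $S^{3}$ one has $G(p,p)=\nu_{p}=0$. The main results of
\cite{HY2} say that along $g_{S^{3}}+th$ both quantities have zero first
variation, and that at $t=0$
\begin{equation}\label{eq1.2}
\partial_{t}^{2}\nu_{p}=-16\,\partial_{t}^{2}G(p,p)\geq0,
\end{equation}
with equality only for $h=L_{X}g+fg$. Away from the sphere the following is known.
If $Y(g)>0$, $Q\geq0$ and $Q\not\equiv0$, then $G(p,p)<0$ unless $g$ is conformal
to the standard sphere, and there is a conformal metric of constant $Q$ curvature
\cite{HY3,HY4}. Within this class condition NN propagates along paths
\cite{HY3,HY4}, and it is equivalent both to $\lambda_{2}>0$ and to
$Y_{4}(g)>-\infty$ \cite{HY2}. Those papers leave open whether it holds for the
whole class. Berger spheres were treated in \cite{HY1}, and pointwise criteria for
$P>0$ can be found in \cite{XY}. In \cite[Problem 4.4]{HY5} Hang and Yang asked
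whether $Y(g)>0$ always implies condition NN. In dimensions at least five, M. Li
\cite{Li} recently proved that $Y(g)>0$, $Q\geq0$, $Q\not\equiv0$ imply $P>0$. In
dimension three these assumptions force $\lambda_{1}<0$.

\begin{theorem}\label{thm1.1}
Assume that some metric conformal to $g$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $R>0$ and $\int_{M}|Rc|^{2}d\mu\leq\frac38\int_{M}R^{2}d\mu$;
\item[(b)] $|Rc-\frac13Rg|\leq R$ everywhere (this holds whenever $Rc\geq0$);
\item[(c)] $Y(g)>0$ and $Q\geq0$.
\end{enumerate}
Then $g$ satisfies condition NN. It satisfies condition P unless $(M,g)$ is
conformally diffeomorphic to the standard $S^{3}$.
\end{theorem}

No sign of $Q$ is assumed in (a) or (b). The pinching (a) was studied in
\cite{CD,GLW}, where it was used to identify $M$ as a spherical space form. Using
\cite{HY1}, and \cite{YZ} for the sphere, we obtain

\begin{corollary}\label{cor1.1}
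Under the assumption of Theorem \ref{thm1.1}, $Y_{4}(g)$ is finite and achieved.
In particular every closed three manifold with $Rc\geq0$ has a conformal metric of
constant $Q$ curvature.
\end{corollary}

For the Green's function we have

\begin{theorem}\label{thm1.2}
Let $g$ be as in Theorem \ref{thm1.1} and not conformally diffeomorphic to the
standard $S^{3}$. Then $\lambda_{2}>0$. If $\lambda_{1}\neq0$, then for every $p$
the number $G(p,p)$ is nonzero and has the sign of $\lambda_{1}$. If
$\lambda_{1}<0$, then
\begin{equation}\label{eq1.3}
\frac{1}{\lambda_{1}}\leq\frac{1}{\nu_{p}}
+\frac{\|G_{p}\|_{L^{2}}^{2}}{G(p,p)}\leq\frac{1}{\lambda_{2}} .
\end{equation}
\end{theorem}

For example, $R>0$ and $\int_{M}Q\,d\mu>0$ imply (a) and $\lambda_{1}<0$. So they
imply $G(p,p)\leq0$, with equality at one point only for the conformal sphere.
Since $\|G_{p}\|_{L^{2}}^{2}=1/16$ on $S^{3}$, (\ref{eq1.3}) is a nonperturbative
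form of the identity in (\ref{eq1.2}).

Our last result shows that the constant in (a) is optimal, and gives a negative
answer to \cite[Problem 4.4]{HY5}.

\begin{theorem}\label{thm1.3}
For every $\varepsilon>0$ and every integer $\ell\geq2$ there is a closed three
manifold $(M,g)$ with
\[
R>0,\qquad \int_{M}|Rc|^{2}d\mu\leq\Big(\frac38+\varepsilon\Big)\int_{M}R^{2}d\mu,
\qquad \lambda_{\ell}<0 .
\]
In particular $\nu_{p}<0$ for every $p\in M$.
\end{theorem}

We do not decide whether $Y_{4}$ is finite for these examples, and we do not claim
that the constant in (b) is optimal.

Section \ref{sec2} collects formulas for the energy. In section \ref{sec3} we find
the sign of the energy for two special kinds of metrics and settle case (c). In
section \ref{sec4} a constrained extremal problem produces such a metric under
assumption (a). Case (b) is treated in section \ref{sec5}. Theorems \ref{thm1.2}
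and \ref{thm1.3} are proved in sections \ref{sec6} and \ref{sec7}. Two
calculations are deferred to the appendix.

\section{Some preparations}\label{sec2}

Let $\mathring{A}$ be the traceless part of $A$, and set
\[
\sigma_{2}=\tfrac12(J^{2}-|A|^{2}),\qquad T=Jg-A,\qquad
W=\Delta J+\tfrac12J^{2},\qquad L=-\Delta+\tfrac12J .
\]
Thus $L$ is the conformal Laplacian, $\dv T=0$, $Rc=2Jg-T$, and
\begin{equation}\label{eq2.1}
Q=4\sigma_{2}-W,\qquad 2\sigma_{2}=\tfrac38R^{2}-|Rc|^{2}.
\end{equation}
So (a) means $J>0$ and $\int\sigma_{2}\,d\mu\geq0$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner
product of $L^{2}$. To a function $u$ we attach
\[
a=\Delta u,\qquad j=Ju,\qquad B=\nabla^{2}u-\tfrac13ag,\qquad S=u\mathring{A},
\]
and the numbers
\[
\tau=\int T(\nabla u,\nabla u)\,d\mu,\quad D=\int J|\nabla u|^{2}d\mu,\quad
s=\int\sigma_{2}u^{2}d\mu,\quad n=\|a+\tfrac12j\|^{2}.
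\]
The identity $\dv T=0$, the Bochner formula and the definition of $\sigma_{2}$
give, respectively,
\begin{equation}\label{eq2.2}
\tau=\langle S,B\rangle-\tfrac23\langle j,a\rangle,\quad
2D-\tau=\tfrac23\|a\|^{2}-\|B\|^{2},\quad
s=\tfrac13\|j\|^{2}-\tfrac12\|S\|^{2}.
\end{equation}

\begin{lemma}\label{lem2.1}
For every $u\in H^{2}(M)$,
\begin{align}
E(u)&=\tfrac32\|B\|^{2}+\tfrac52\tau-\tfrac12\int Qu^{2}d\mu\label{eq2.3}\\
&=n+4\tau-2D-2s\label{eq2.4}\\
&=\|S\|^{2}+3\langle S,B\rangle+\|B\|^{2}
+\tfrac13\|a\|^{2}-\langle j,a\rangle-\tfrac5{12}\|j\|^{2}\label{eq2.5}\\
&=\tfrac13n+\tfrac14\|S+2B\|^{2}+2\tau-\tfrac32s.\label{eq2.6}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq1.1}), $E(u)=\|a\|^{2}+4\tau-3D-\frac12\int Qu^{2}d\mu$. Eliminating
$\|a\|^{2}$ by (\ref{eq2.2}) gives (\ref{eq2.3}). Using instead (\ref{eq2.1}) and
$\int Wu^{2}d\mu=2\langle j,a\rangle+2D+\frac12\|j\|^{2}$ gives (\ref{eq2.4}).
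Substituting (\ref{eq2.2}) into either (\ref{eq2.4}) or (\ref{eq2.6}) gives
(\ref{eq2.5}).
\end{proof}

The next lemma bounds $\tau$ from below. The device of dividing a $Q$ curvature
inequality by $J$ and testing it with $|\nabla u|^{2}$ is due to Gursky \cite{G};
see also \cite{GM}.

\begin{lemma}\label{lem2.2}
Assume $J>0$ and $\sigma_{2}\geq\delta W$ for a constant $\delta\in[0,\frac14]$.
For smooth $u$ let $e=\nabla u/|\nabla u|$ on $\{\nabla u\neq0\}$. Then
\begin{equation}\label{eq2.7}
I:=\frac{9\delta}{4}\|B\|^{2}+\Big(1-\frac{\delta}{4}\Big)\tau\ \geq\
r:=\int_{\{\nabla u\neq0\}}\frac{|A-Je\otimes e|^{2}}{2J}|\nabla u|^{2}d\mu .
\end{equation}
If $\delta>0$ and $I=0$, then $u$ is constant.
\end{lemma}

\begin{proof}
We have $JT(e,e)=\sigma_{2}+\frac12|A-Je\otimes e|^{2}$. For Lipschitz $\varphi$,
\[
\int\frac{\Delta J}{J}\varphi^{2}d\mu
=\int\big(|\nabla\varphi-\varphi\nabla\log J|^{2}-|\nabla\varphi|^{2}\big)d\mu .
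\]
Taking $\varphi=|\nabla u|$ we get
\begin{equation}\label{eq2.8}
\tau\geq r+\delta\Big(\tfrac12D-\big\|\nabla|\nabla u|\big\|^{2}\Big).
\end{equation}
Since $B$ is traceless, $|Be|^{2}\leq\frac23|B|^{2}$. Hence on $\{\nabla u\neq0\}$
\[
\big|\nabla|\nabla u|\big|^{2}=|Be+\tfrac13ae|^{2}
\leq3|Be|^{2}+\tfrac16a^{2}\leq2|B|^{2}+\tfrac16a^{2},
\]
while $\nabla|\nabla u|=0$ almost everywhere else. By (\ref{eq2.2}),
$2\|B\|^{2}+\frac16\|a\|^{2}=\frac94\|B\|^{2}+\frac12D-\frac14\tau$, and
(\ref{eq2.7}) follows.

Suppose $\delta>0$ and $I=0$. Then $r=0$, so $T(e,e)=0$ and $\tau=0$. Therefore
$B=0$, $D=\frac13\|a\|^{2}$ and $|\nabla|\nabla u||^{2}\leq\frac19a^{2}$. Now
(\ref{eq2.8}) gives $0\geq\delta(\frac16-\frac19)\|a\|^{2}$, so $u$ is constant.
\end{proof}

Finally we record some conformal formulas. For $u>0$ put
\[
b(u)=\frac{|\nabla u|^{2}}{u},\qquad
N(u)=u^{2}L(u^{-1})=\Delta u+\tfrac12Ju-2b(u).
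\]
The metric $\wt g=u^{-4}g$ has $d\wt\mu=u^{-6}d\mu$ and $\wt J=2u^{3}N(u)$. Write
$\Sigma(u)=\int\wt\sigma_{2}\,d\wt\mu$. Since
$E(u)=-\frac12\int\wt Q\,d\wt\mu$,
\begin{equation}\label{eq2.9}
\int\wt J^{2}d\wt\mu=4\|N(u)\|^{2},\qquad E(u)=\|N(u)\|^{2}-2\Sigma(u).
\end{equation}
Comparing with (\ref{eq2.4}), in which $n=\|N+2b\|^{2}$, we find
\begin{equation}\label{eq2.10}
-2\Sigma(u)=\int(4Nb+4b^{2})\,d\mu+E_{1}(u).
\end{equation}
Here $E_{1}=4\tau-2D-2s$ is a continuous quadratic form on $H^{1}(M)$.

\section{Sign of the energy for special metrics}\label{sec3}

\begin{proposition}\label{prop3.1}
If $J>0$ and $\sigma_{2}=\delta W$ for a constant $\delta\in[0,\frac14)$, then
$\lambda_{1}>0$.
\end{proposition}

\begin{proof}
Here $-\delta Q=(1-4\delta)\sigma_{2}$. Add $3\delta$ times (\ref{eq2.3}) to
$1-4\delta$ times (\ref{eq2.6}). The terms containing $s$ cancel, and
\[
(1-\delta)E(u)=2I+(1-4\delta)\Big(\tfrac13n+\tfrac14\|S+2B\|^{2}\Big).
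\]
By Lemma \ref{lem2.2}, $\lambda_{1}\geq0$. Suppose $Pu=0$. Then $r=0$ and
$2\nabla^{2}u+uA=0$. So on the open set $\{\nabla u\neq0\}$ we have $A=Je\otimes e$
and $\nabla^{2}u=-\frac12Ju\,e\otimes e$. The second equation says that $e$ is
parallel, so $Rc(e,e)=0$. The first gives $Rc(e,e)=2J>0$. Hence this set is empty
and $u$ is constant. Then $uA=0$ gives $u=0$.
\end{proof}

When $Y(g)>0$, let $G_{L}$ be the Green's function of $L$ and put
$H=(32\pi^{2}G_{L})^{-1}$. By the standard estimates for $G_{L}$, $H(p,q)$ is
continuous and comparable to the distance from $p$ to $q$, and $H_{p}=H(p,\cdot)$
has uniformly bounded gradient. It is proved in \cite[Proposition 2.1 and
(4.1)]{HY4} that $H_{p}\in H^{2}(M)$ and
\begin{equation}\label{eq3.1}
PH_{p}=-\delta_{p}+\Gamma_{p},\qquad
0\leq\Gamma_{p}=H_{p}\big|Rc_{H_{p}^{-4}g}\big|_{g}^{2}\in L^{1}(M).
\end{equation}
Testing with the constant $1$ gives
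\begin{equation}\label{eq3.2}
\int\big(\Gamma_{p}+\tfrac12H_{p}Q\big)d\mu=1 .
\end{equation}

\begin{proposition}\label{prop3.2}
If $J>0$ and $Q\geq0$, then the conclusion of Theorem \ref{thm1.1} holds.
\end{proposition}

\begin{proof}
Let $P_{t}=P+\frac t2Q$ for $0\leq t\leq1$. Lemma \ref{lem2.2} applies with
$\delta=\frac14$, and by (\ref{eq2.3}) the quadratic form of $P_{1}$ is
$\frac83I$. Thus $P_{1}\geq0$ and its kernel consists of the constants. If
$Q\equiv0$ this is already condition P.

Assume $Q\not\equiv0$. If $t<1$ and $P_{t}\varphi=0$, then by (\ref{eq3.1})
\[
\varphi(p)=\int\big(\Gamma_{p}+\tfrac t2H_{p}Q\big)\varphi\,d\mu .
\]
The kernel is nonnegative, and by (\ref{eq3.2}) its integral is less than $1$.
Taking for $p$ a maximum point of $|\varphi|$ we get $\varphi=0$. Therefore the
second eigenvalue of $P_{t}$, which is continuous in $t$ and positive at $t=1$,
never vanishes. Hence $\lambda_{2}>0$. When $Y(g)>0$, $Q\geq0$ and $Q\not\equiv0$,
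\cite[Proposition 4.1 and Corollary 4.1]{HY2} state that $\lambda_{2}>0$ implies
condition NN, and also condition P unless $(M,g)$ is the conformal sphere.
\end{proof}

The next lemma is a three dimensional version of a result of M. Li \cite{Li}. The
use of the Cauchy--Schwarz inequality on a superposition of the functions $H_{p}$
is taken from that paper.

\begin{lemma}\label{lem3.1}
If $Y(g)>0$ and $Q\geq0$, then some conformal metric has $\wt J>0$ and
$\wt Q\geq0$.
\end{lemma}

\begin{proof}
For a finite measure $m$ let $Hm=\int H_{p}\,dm(p)$, and for $f\in L^{1}$ let
$\Gamma^{*}f=\int\Gamma_{p}f(p)\,d\mu(p)$. Identifying $f$ with $f\,d\mu$, we have
$PHf=-f+\Gamma^{*}f$ as distributions.

If $Q\not\equiv0$, then $\Gamma^{*}$ has norm less than $1$ on $L^{1}$ by
(\ref{eq3.2}). We take $m=\sum_{i\geq0}(\Gamma^{*})^{i}1$, so that $PHm=-1$. If
$Q\equiv0$, then $\Gamma^{*}$ preserves integrals. We take for $m$ a weak limit
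point of the measures $\frac1l\sum_{i<l}(\Gamma^{*})^{i}1$ as $l\to\infty$, so
that $m(M)=\mu(M)$ and $PHm=0$.

In both cases $u=Hm$ is smooth. By (\ref{eq3.1}) $m$ is not a point mass, so
$u>0$. Since $L(H_{p}^{-1})=0$ away from $p$,
\[
\Delta u+\tfrac12Ju=2\int\frac{|\nabla H_{p}|^{2}}{H_{p}}\,dm(p)
\geq\frac{2|\nabla u|^{2}}{u}\quad\text{a.e.}
\]
Thus $\wt g=u^{-4}g$ has $\wt J\geq0$ and $\wt Q\geq0$. By (\ref{eq1.1}),
$-\wt\Delta\wt J+\frac32\wt J^{2}\geq0$. As $Y(g)>0$, $\wt J\not\equiv0$, and the
strong maximum principle gives $\wt J>0$.
\end{proof}

Case (c) of Theorem \ref{thm1.1} follows from Lemma \ref{lem3.1} and Proposition
\ref{prop3.2}.

\section{An extremal problem under positive scalar curvature}\label{sec4}

\begin{proposition}\label{prop4.1}
Assume $J>0$ and $\int\sigma_{2}\,d\mu\geq0$. Then there is a smooth conformal
metric with $\wt J>0$ such that either $\wt Q>0$, or $\wt\sigma_{2}=\delta\wt W$
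for a constant $\delta\in[0,\frac14]$.
\end{proposition}

Since $\delta=\frac14$ means $\wt Q=0$, case (a) of Theorem \ref{thm1.1} follows
from Propositions \ref{prop4.1}, \ref{prop3.1} and \ref{prop3.2}. Equations
interpolating between $Q$ and $\sigma_{2}$ appear in \cite{CGY,GHL,HY5}, and
extremal problems for $\int\sigma_{2}$ among metrics with $R>0$ in \cite{GLW,GW}.
Here we impose $\wt R\geq0$ as a constraint and show that it is not active.

We need the inequality of Ge and Wang \cite{GW}: on a closed three manifold with
$R\geq0$ one has $\int|Rc-\frac13\overline Rg|^{2}\leq9\int|Rc-\frac13Rg|^{2}$,
where $\overline R$ is the average of $R$. Equivalently,
$3\mu(M)\int\sigma_{2}\,d\mu\leq(\int J\,d\mu)^{2}$. Let
\[
\mathcal C=\{u\in H^{2}(M):u>0,\ N(u)\geq0\text{ a.e.}\}.
\]
Approximating $L(u^{-1})$ in $L^{2}$ by positive smooth functions, we deduce
\begin{equation}\label{eq4.1}
\Sigma(u)\leq\frac43\,\frac{\langle N(u),u^{-3}\rangle^{2}}{\|u^{-3}\|^{2}}
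\qquad\text{for }u\in\mathcal C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Since $L$ is invertible, $N(u)\not\equiv0$ for $u\in\mathcal C$. Put
\[
\theta_{0}=\inf_{u\in\mathcal C}\frac{E(u)}{\|N(u)\|^{2}} .
\]
By (\ref{eq2.9}) and $\Sigma(1)\geq0$ we have $\theta_{0}\leq1$. If $\theta_{0}=1$,
then the function $1$ maximizes $\Sigma$ on $\mathcal C$. For smooth $\varphi$ and
small $|t|$ we have $1+t\varphi\in\mathcal C$, and by (\ref{eq2.10}) the derivative
of $\Sigma(1+t\varphi)$ at $t=0$ is $2\int\sigma_{2}\varphi\,d\mu$. So
$\sigma_{2}=0$, and $g$ itself has the required property with $\delta=0$.

From now on $\theta_{0}<1$. Set $\theta=\max\{\theta_{0},0\}$ and
\begin{equation}\label{eq4.2}
F_{\theta}(u)=E(u)-\theta\|N(u)\|^{2}
=\int\big((1-\theta)N^{2}+4Nb+4b^{2}\big)d\mu+E_{1}(u).
\end{equation}
Let $\omega=\inf\{F_{\theta}(u):u\in\mathcal C,\ \|u\|=1\}$.

\emph{Step 1: a nonnegative minimizer.} On $\mathcal C$ both $N$ and $2b$ are
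nonnegative, and their sum is $\Delta u+\frac12Ju$. Hence
\begin{equation}\label{eq4.3}
F_{\theta}(u)\geq(1-\theta)\|\Delta u+\tfrac12Ju\|^{2}+E_{1}(u)
\geq c\|u\|_{H^{2}}^{2}-C\|u\|^{2}.
\end{equation}
If $\theta_{0}<0$, then $\omega<0$. If $\theta_{0}\geq0$, then $\omega=0$. Indeed
$F_{\theta}\geq0$ on $\mathcal C$ in that case. A minimizing sequence for
$\theta_{0}$ with unit $L^{2}$ norm is bounded in $H^{2}$, by (\ref{eq4.3}) with
some $\theta'\in(\theta,1)$ in place of $\theta$, and so $F_{\theta}\to0$ along it.

For $0\leq u\in H^{2}$ define $b(u)=N(u)=0$ on $\{u=0\}$. Since $\nabla u$ and
$\Delta u$ vanish almost everywhere on this set, we still have
$N+2b=\Delta u+\frac12Ju$. Let $\overline{\mathcal C}$ consist of those $u\geq0$
with $N(u)\geq0$, and define $F_{\theta}$ there by (\ref{eq4.2}). For
$u\in\overline{\mathcal C}$ we have $u+\varepsilon\in\mathcal C$. By dominated
convergence, $b(u+\varepsilon)\to b(u)$ and $N(u+\varepsilon)\to N(u)$ in $L^{2}$
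as $\varepsilon\downarrow0$. So $F_{\theta}(u+\varepsilon)\to F_{\theta}(u)$, and
$F_{\theta}(u)\geq\omega\|u\|^{2}$.

By (\ref{eq4.3}), some minimizing sequence $u_{i}$ for $\omega$ converges to a
function $u\geq0$ weakly in $H^{2}$, uniformly, and in $W^{1,4}$. On each set
$\{u>\eta\}$ with $\eta>0$ we have $b(u_{i})\to b(u)$ strongly and
$N(u_{i})\to N(u)$ weakly in $L^{2}$. Since the integrand in (\ref{eq4.2}) is
nonnegative, it follows that $u\in\overline{\mathcal C}$, $\|u\|=1$ and
$F_{\theta}(u)=\omega$.

\emph{Step 2: $u$ has no zero.} Suppose it has one, and let $\Omega=\{u>0\}$. As
$u\in C^{1/2}$, $\|(u+\varepsilon)^{-3}\|\to\infty$. So the unit vectors
$\zeta_{\varepsilon}=(u+\varepsilon)^{-3}/\|(u+\varepsilon)^{-3}\|$ tend to zero
uniformly on each set $\{u>\eta\}$. Since $N(u+\varepsilon)\to N(u)$ in $L^{2}$ and
$N(u)=0$ outside $\Omega$, we get
$\langle N(u+\varepsilon),\zeta_{\varepsilon}\rangle\to0$. By (\ref{eq4.1}),
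$\limsup\Sigma(u+\varepsilon)\leq0$. On the other hand
\[
0\geq\omega=(1-\theta)\|N(u)\|^{2}-2\lim_{\varepsilon\to0}\Sigma(u+\varepsilon).
\]
Therefore $\omega=0$, $N(u)=0$ and $\Sigma(u+\varepsilon)\to0$.

In particular $L(u^{-1})=0$ in $\Omega$, so $u$ is smooth there. The squared
$L^{2}$ norm of the Schouten tensor of $(u+\varepsilon)^{-4}g$ is
$4\|N(u+\varepsilon)\|^{2}-2\Sigma(u+\varepsilon)$, which tends to $0$. Hence
$u^{-4}g$ is flat on $\Omega$. It is complete on each component, because
$u^{2}\leq C\operatorname{dist}(\cdot,M\setminus\Omega)$.

Integrating $N(u+\varepsilon)/(u+\varepsilon)\geq0$ gives
$\|\nabla\log(u+\varepsilon)\|^{2}\leq\frac12\int J\,d\mu$. The continuous
functions $\chi_{\varepsilon}=\log(1+u/\varepsilon)/|\log\varepsilon|$ vanish
outside $\Omega$, tend to $1$ in $\Omega$, and satisfy
$\|\nabla\chi_{\varepsilon}\|\to0$. By the Poincar\'e inequality
$\chi_{\varepsilon}\to1$ in $H^{1}(M)$. So $C_{c}^{\infty}(\Omega)$ is dense in
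$H^{1}(M)$, and $Y(g)$ equals the Yamabe constant of $(\Omega,u^{-4}g)$ computed
with compactly supported functions.

A complete noncompact flat three manifold other than $\mathbb R^{3}$ has at most
quadratic volume growth, so its Yamabe constant is $0$. As $Y(g)>0$, each component
of $\Omega$ is $\mathbb R^{3}$, and $Y(g)=Y(S^{3})$. By Schoen's theorem (see
\cite{LP}), $(M,g)$ is the conformal sphere. But then the round metric gives an
element of $\mathcal C$ with negative energy. Hence $\theta_{0}<0$ and $\omega<0$,
a contradiction.

\emph{Step 3: the constraint is not active.} Now $\wt g=u^{-4}g$ is an $H^{2}$
metric with $\wt A\in L^{2}$, $\wt J\geq0$ and $\wt J\not\equiv0$. The operator
$\wt\Delta=u^{4}(\Delta-2\nabla\log u\cdot\nabla)$ has first order coefficients in
$L^{6}$, so the usual $W^{2,q}$ theory applies to it for $1<q\leq2$.

For $z\in H^{2}$ and small $|t|$ let $u_{t}=u/(1+tz)$. By the covariance of $L$,
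$u_{t}\in\mathcal C$ if and only if $\frac12\wt J+t\wt Lz\geq0$. Put
$c_{\theta}=\frac{3+\theta}{2(1-\theta)}$. Differentiating
$F_{\theta}=(1-\theta)\|N\|^{2}-2\Sigma$ with $\wt g$ as background metric, we find
that one half of the derivative of $F_{\theta}(u_{t})-\omega\|u_{t}\|^{2}$ at $t=0$
is
\begin{equation}\label{eq4.4}
\Phi(z)=\frac{1-\theta}{2}\int\wt J\big(-\wt\Delta z+c_{\theta}\wt Jz\big)d\wt\mu
-\int\big(|\wt A|^{2}-\omega u^{8}\big)z\,d\wt\mu .
\end{equation}
This calculation is made for smooth $u$, and it extends to positive $u\in H^{2}$ by
continuity. Minimality gives $\Phi(z)\geq0$ whenever $\wt Lz\geq-C\wt J$ for some
constant $C$.

Let $\chi$ be the characteristic function of $\{\wt J=0\}$, and solve
$-\wt\Delta z+c_{\theta}\wt Jz=\chi$. The Lax--Milgram solution is nonnegative. By
elliptic regularity it lies in $H^{2}\subset L^{\infty}$, so $\wt Lz\geq-C\wt J$.
The first integral in (\ref{eq4.4}) vanishes. Since $\omega\leq0$, the inequality
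$\Phi(z)\geq0$ forces $|\wt A|^{2}z=0$, and so $\wt Jz=0$. Integrating the equation
for $z$ we get $\int\chi\,d\wt\mu=0$. Thus $\wt J>0$ almost everywhere.

If $\wt Lz=\eta\wt J$ with $\eta$ bounded, both $z$ and $-z$ are admissible, so
$\Phi(z)=0$. The functions $\eta\wt J$ are now dense in $L^{2}$, and
$\wt L:H^{2}\to L^{2}$ is an isomorphism. Hence $\Phi=0$ on $H^{2}$. That is,
\begin{equation}\label{eq4.5}
-\wt\Delta\wt J+c_{\theta}\wt J^{2}
=\frac{2}{1-\theta}\big(|\wt A|^{2}-\omega u^{8}\big)
\end{equation}
holds when tested against $H^{2}$ functions.

\emph{Step 4: regularity.} By (\ref{eq4.5}), $f=(1-\wt\Delta)\wt J\in L^{1}$. Since
$W^{2,q}\subset L^{\infty}$ for $q>\frac32$, duality gives $\wt J\in L^{p}$ for all
$p<3$. From $L(u^{-1})=\frac12\wt Ju^{-5}$ we get $u\in W^{2,p}$ and
$\wt A\in L^{p}$ for $p<3$. So $f\in L^{p}$ for all $p<\frac32$. A second use of
duality gives $\wt J\in L^{p}$ for all finite $p$. Then $u$ and $\wt J$ lie in
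$W^{2,p}$ for all finite $p$, and Schauder theory shows that they are smooth. The
strong maximum principle applied to (\ref{eq4.5}) gives $\wt J>0$.

Finally, (\ref{eq4.5}) can be written as
$4\wt\sigma_{2}-(1-\theta)\wt W=-2\omega u^{8}$. If $\theta_{0}<0$, then
$\theta=0$, $\omega<0$ and $\wt Q>0$. Otherwise $\omega=0$, and we take
$\delta=(1-\theta)/4$.
\end{proof}

\section{Pointwise pinched metrics}\label{sec5}

For $1\leq k\leq5$ and a symmetric $3\times3$ matrix $A$, let
\[
\sigma^{(k)}(A)=\tfrac13k^{2}(\tr A)^{2}-\tfrac12|\mathring A|^{2},\qquad
\mathcal K_{k}=\{A:\tr A>0,\ \sigma^{(k)}(A)>0\}.
\]
Thus $\sigma^{(k)}(A)$ is the second elementary symmetric function of
$A+\frac{k-1}{3}(\tr A)\mathrm{Id}$, and $\mathcal K_{k}$ is an open convex cone.
In the notation of section \ref{sec2} put
\[
X=3\tau+2(k-1)D,\qquad
Z=\|S\|^{2}-\tfrac23k^{2}\|j\|^{2}=-2\int\sigma^{(k)}(A)u^{2}d\mu .
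\]
If $A\in\mathcal K_{k}$ everywhere, then
$T\geq(\frac23J-\sqrt{2/3}\,|\mathring A|)g\geq\frac23(1-k)Jg$, so $X\geq0$. For
every metric we have (see the appendix)
\begin{equation}\label{eq5.1}
E(u)=\frac{2X+3(2k-1)\|B+c_{1}S\|^{2}+\|a+c_{2}j\|^{2}}{4k-1}
+c_{3}\|j\|^{2}+c_{4}Z,
\end{equation}
where
\begin{gather*}
c_{1}=\frac{10k-7}{6(2k-1)},\qquad c_{2}=\frac{11-8k}{6},\\
c_{3}=\frac{(k-1)(111k-4k^{3}-53)}{18(2k-1)(4k-1)},\qquad
c_{4}=\frac{68k-4k^{2}-37}{12(2k-1)(4k-1)}.
\end{gather*}
The polynomial $111k-4k^{3}-53$ is concave on $[1,5]$, with end values $54$ and
$2$. So $c_{3}\geq c(k-1)$ on this interval for some $c>0$. Note also that
$c_{1}-\frac12$ and $c_{2}-\frac12$ are $O(k-1)$.

To make $Z$ small we use the continuity method of Gursky and Viaclovsky. The
Schouten tensor of $e^{-2w}g$ is
$A_{w}=A+\nabla^{2}w+dw\otimes dw-\frac12|\nabla w|^{2}g$. Suppose
$A\in\mathcal K_{5}$ everywhere, and consider for $k\in[1,5]$
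\begin{equation}\label{eq5.2}
\sigma^{(k)}(g^{-1}A_{w})=\sigma^{(5)}(g^{-1}A)\,e^{4w},\qquad
g^{-1}A_{w}\in\mathcal K_{k}.
\end{equation}
For $k=5$ it has the solution $w=0$. We use the following known facts.
\begin{enumerate}
\item[(i)] The set of $k$ for which (\ref{eq5.2}) has a smooth solution is open in
$[1,5]$.
\item[(ii)] All solutions satisfy $w\leq C$ and $|\nabla w|\leq C$, with $C$
independent of $k$.
\item[(iii)] A family of solutions which is uniformly bounded below is precompact
in $C^{\infty}$.
\end{enumerate}
These are the ellipticity and a priori estimates of \cite{GV}, whose parameter is
$t=(4-k)/3\leq1$. They are written there in dimension four, and are recorded in
dimension three for $t\leq\frac23$ in \cite{CD}. For our whole range, (i) and the
upper bound follow from the maximum principle. The first and second derivative
bounds are covered, in every dimension, by the local estimates of \cite{C}, and
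(iii) then follows from the Evans--Krylov theorem.

\begin{proposition}\label{prop5.1}
Assume $A\in\mathcal K_{5}$ everywhere. Then either some conformal metric has $J>0$
and $\sigma_{2}>0$, or $\lambda_{1}>0$.
\end{proposition}

\begin{proof}
Suppose the first alternative fails, so that (\ref{eq5.2}) has no solution for
$k=1$. By (i)--(iii) there are $k_{i}\in(1,5]$ and solutions $w_{i}$ with
$w_{i}\to-\infty$ uniformly. Put $\rho_{i}=e^{(w_{i}-\max w_{i})/2}$ and
$g_{i}=\rho_{i}^{-4}g$. By (ii), $\rho_{i}$ and $\rho_{i}^{-1}$ are bounded in
$C^{1}$. The Schouten tensor $A_{i}$ of $g_{i}$ lies in $\mathcal K_{k_{i}}$, and
$\sigma^{(k_{i})}(A_{i})\to0$ uniformly. Moreover
\begin{equation}\label{eq5.3}
C^{-1}\leq\int J_{i}\,d\mu_{i}
=\int\big(2|\nabla\rho_{i}^{-1}|^{2}+J\rho_{i}^{-2}\big)d\mu\leq C .
\end{equation}

Assume $E(u)\leq0$ for some smooth $u\neq0$. We apply (\ref{eq5.1}) to $g_{i}$,
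$k_{i}$ and $u_{i}=u/\rho_{i}$; all quantities below refer to these. The energy is
unchanged and $Z\to0$. So each of the other terms, being nonnegative, tends to $0$.

In particular $(k_{i}-1)\|j\|^{2}\to0$, and hence $(k_{i}-1)\|S\|^{2}\to0$. We may
therefore replace $c_{1}$ and $c_{2}$ by $\frac12$, and obtain
\begin{equation}\label{eq5.4}
n\to0,\qquad\|2\nabla^{2}u_{i}+u_{i}A_{i}\|\to0 .
\end{equation}
Also $s=-\frac12Z-\frac13(k_{i}^{2}-1)\|j\|^{2}\to0$ and $\tau\leq\frac13X\to0$.
Subtracting (\ref{eq2.6}) from (\ref{eq2.4}) gives
$D\leq\tau+\frac13n-\frac14s$, so $D\to0$.

The functions $u_{i}$ are bounded in $C^{1}$, and $|A_{i}|\leq CJ_{i}$. Integrating
by parts and using (\ref{eq5.3}) and (\ref{eq5.4}),
\[
\int|\nabla u_{i}|^{3}d\mu_{i}\leq C\int|\nabla^{2}u_{i}||\nabla u_{i}|\,d\mu_{i}
\leq o(1)+C\int J_{i}|\nabla u_{i}|\,d\mu_{i}\leq o(1)+CD^{1/2}\to0 .
\]
So a subsequence of $u_{i}$ converges uniformly to a constant, which is nonzero
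because $|u_{i}|\geq|u|$. But $n\to0$ gives $\int J_{i}u_{i}\,d\mu_{i}\to0$. This
contradicts (\ref{eq5.3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1} in case (b)]
If $R\equiv0$, then $g$ is flat, $P=\Delta^{2}$ and condition P holds. Otherwise,
since $4<5\sqrt{2/3}$, we have $A\in\mathcal K_{5}$ on the nonempty open set
$\{R>0\}$, and $A=0$ elsewhere. Choose a Morse function $\varphi$ with all its
critical points in $\{R>0\}$. For large $\beta$, the tensor
\[
\nabla^{2}e^{\beta\varphi}
=\beta^{2}e^{\beta\varphi}(d\varphi\otimes d\varphi+\beta^{-1}\nabla^{2}\varphi)
\]
lies in $\mathcal K_{5}$ on a closed neighborhood of $\{R=0\}$. As $\mathcal K_{5}$
is an open convex cone, $A_{w}\in\mathcal K_{5}$ on all of $M$ for
$w=\varepsilon e^{\beta\varphi}$ and small $\varepsilon>0$. Now apply Proposition
\ref{prop5.1} to $e^{-2w}g$. Its first alternative is covered by case (a), and the
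second implies condition P.
\end{proof}

\section{Value of the Green's function at the pole}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By Theorem \ref{thm1.1}, $\lambda_{2}\geq\nu_{p}>0$. Let $\lambda_{1}\neq0$, so
that $\ker P=0$. Since $E(G_{p})=G(p,p)=G_{p}(p)$, condition P rules out
$G(p,p)=0$. Every $u\in H^{2}$ can thus be written as $w+cG_{p}$ with $w(p)=0$, and
then $E(u)=E(w)+c^{2}G(p,p)$. Hence $\lambda_{1}>0$ if and only if $G(p,p)>0$.

Now let $\lambda_{1}<0$, and let $\varphi_{i}$ be orthonormal eigenfunctions. For
$0\leq t<\lambda_{2}$ put
\[
f(t)=\sum_{i\geq1}\frac{\varphi_{i}(p)^{2}}{\lambda_{i}-t},\qquad
f_{+}(t)=\sum_{i\geq2}\frac{\varphi_{i}(p)^{2}}{\lambda_{i}-t}>0 .
\]
The series converge because $\delta_{p}\in H^{-2}$. We have $f(0)=G(p,p)$ and
$\|G_{p}\|^{2}=\sum\varphi_{i}(p)^{2}\lambda_{i}^{-2}$. By the Cauchy--Schwarz
inequality, the minimum of $E(u)-t\|u\|^{2}$ subject to $u(p)=0$ and
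$\langle u,\varphi_{1}\rangle=c$ is
$c^{2}\big(\lambda_{1}-t+\varphi_{1}(p)^{2}/f_{+}(t)\big)$. Therefore
$\nu_{p}\geq t$ if and only if $f(t)\leq0$.

Let $\gamma=-G(p,p)/\|G_{p}\|^{2}>0$. For $0<t<\lambda_{2}$ we have
$f(t)-f(0)=\sum\varphi_{i}(p)^{2}\lambda_{i}^{-2}(t^{-1}-\lambda_{i}^{-1})^{-1}$,
so
\[
(t^{-1}-\lambda_{1}^{-1})^{-1}-\gamma\leq\frac{f(t)}{\|G_{p}\|^{2}}
\leq(t^{-1}-\lambda_{2}^{-1})^{-1}-\gamma .
\]
The choice $t^{-1}=\gamma^{-1}+\lambda_{2}^{-1}$ gives
$\nu_{p}^{-1}\leq\gamma^{-1}+\lambda_{2}^{-1}$. Letting $t\uparrow\nu_{p}$ gives
$\nu_{p}^{-1}\geq\gamma^{-1}+\lambda_{1}^{-1}$. This is (\ref{eq1.3}).
\end{proof}

\section{Positive scalar curvature without condition NN}\label{sec7}

We start from a scalar flat metric whose Paneitz operator annihilates a function
that changes sign. Let $\mathcal G\subset PSL(2,\mathbb C)$ be a Schottky group of
rank two whose limit set $\Lambda$ has Hausdorff dimension $\frac12$. Such a group
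exists. For the Fuchsian group of a pair of pants with three boundary geodesics of
equal length, the dimension is continuous in the length, and it tends to $1$ and to
$0$ as the length tends to $0$ and to $\infty$ (see \cite{Mc}).

After a conjugation, $\Lambda$ is a Cantor set in the plane
$\Pi=\{x_{3}=0\}\subset\mathbb R^{3}$. The group acts by M\"obius maps on
$S^{3}=\mathbb R^{3}\cup\{\infty\}$, with $x_{3}(\gamma x)=|\gamma'(x)|x_{3}$. The
quotient $M=(S^{3}\setminus\Lambda)/\mathcal G$ is the closed manifold
$(S^{1}\times S^{2})\#(S^{1}\times S^{2})$.

The Patterson--Sullivan measure \cite{S} is a finite positive measure $m$ on
$\Lambda$ with $m(\gamma U)=\int_{U}|\gamma'|^{1/2}dm$ for all Borel sets $U$ and
all $\gamma\in\mathcal G$. Put
\[
v(x)=\int_{\Lambda}\frac{dm(\xi)}{|x-\xi|}.
\]
This function is positive and harmonic off $\Lambda$. From
$|\gamma x-\gamma\xi|^{2}=|\gamma'(x)||\gamma'(\xi)||x-\xi|^{2}$ we get
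$v(\gamma x)=|\gamma'(x)|^{-1/2}v(x)$. Hence
\[
g_{0}=v^{4}|dx|^{2}\qquad\text{and}\qquad u=x_{3}v^{2}
\]
descend to a smooth metric and a smooth function on $M$. The metric $g_{0}$ is the
one introduced by Nayatani \cite{N}, and it is scalar flat. The function
$U=u/v=x_{3}v$ is biharmonic. So $P_{g_{0}}u=0$ by conformal covariance.

\begin{lemma}\label{lem7.1}
After a rotation about the $x_{3}$ axis, the function $\kappa=vv_{12}-3v_{1}v_{2}$
is nonzero at some point $x_{0}\in\Pi\setminus\Lambda$.
\end{lemma}

\begin{proof}
Let $\psi=v^{-2}|_{\Pi\setminus\Lambda}$, so that
$\psi_{ij}=-2v^{-4}(vv_{ij}-3v_{i}v_{j})$. If the lemma fails, the Hessian of
$\psi$ is a multiple of the identity at every point of the connected set
$\Pi\setminus\Lambda$. Then $\psi$ is a polynomial of the form
$\alpha|x|^{2}+\beta\cdot x+c$. Being nonnegative and nontrivial, it has at most
one zero in $\Pi$. But $\psi(\gamma x)=|\gamma'(x)|\psi(x)$, so it vanishes at both
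fixed points of any nontrivial $\gamma\in\mathcal G$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop7.1}
There are metrics $g$ on $M$, arbitrarily close to $g_{0}$ in $C^{\infty}$, with
$Y(g)>0$ and $E_{g}(u)<0$.
\end{proposition}

\begin{proof}
Let $\eta$ be smooth and supported in a small ball around $x_{0}$ which embeds in
$M$. Let $h=\eta\,(dx_{1}\otimes dx_{2}+dx_{2}\otimes dx_{1})$. Define
$g_{t}=v^{4}(|dx|^{2}+th)$ on the image of this ball, and $g_{t}=g_{0}$ elsewhere.
We show in the appendix that
\begin{equation}\label{eq7.1}
\partial_{t}\big|_{t=0}\int_{M}R_{g_{t}}d\mu_{g_{t}}=4\int\eta\kappa\,dx,\qquad
\partial_{t}\big|_{t=0}E_{g_{t}}(u)=\int\eta\Theta\,dx,
\end{equation}
where $\Theta$ is smooth, independent of $\eta$, and equal to $-2\kappa$ on
$\Pi\setminus\Lambda$. Choose $\eta\not\equiv0$ with the sign of $\kappa(x_{0})$
and with sufficiently small support. Then the first derivative in (\ref{eq7.1}) is
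positive and the second is negative.

The first eigenvalue of $L_{g_{0}}$ is $0$, with constant eigenfunction. So the
derivative at $t=0$ of the first eigenvalue of $L_{g_{t}}$ is a positive multiple
of $\int\eta\kappa\,dx$. Since $E_{g_{0}}(u)=0$, we may take $g=g_{t}$ for any
small $t>0$.
\end{proof}

As $u$ changes sign, these metrics already violate condition NN.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Take $g$ from Proposition \ref{prop7.1}, and a smooth map
$\phi:M\to\mathbb R/\mathbb Z$ which is onto on fundamental groups. On the
associated $d$-fold cyclic cover $M_{d}$, the map $\phi$ lifts to a map into
$\mathbb R/d\mathbb Z$. For $d>\ell$, the functions
$u_{l}=ue^{2\pi\sqrt{-1}\,l\phi/d}$, $1\leq l\leq\ell$, belong to different
characters of the deck group. So they are orthogonal for the Hermitian extension of
$E$. Also $d^{-1}E(u_{l})\to E_{g}(u)<0$ as $d\to\infty$. Thus $\lambda_{\ell}<0$
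on $M_{d}$ for large $d$. The number of negative eigenvalues is conformally
invariant, so we may assume in addition that $J>0$ on $M_{d}$.

It remains to achieve the pinching by a conformal change. In a coordinate chart of
$M_{d}$ let
$\psi_{\epsilon}=\epsilon^{-3/4}\zeta(y_{1}/\epsilon,y_{2},y_{3})$, where
$\zeta\geq0$ is a fixed nonzero bump function. Put
$\rho_{\epsilon}=(1+L^{-1}\psi_{\epsilon})^{-1}$. Since
$|\nabla G_{L}(p,\cdot)|\leq C\operatorname{dist}(p,\cdot)^{-2}$, we have
$\|L^{-1}\psi_{\epsilon}\|_{C^{1}}\leq C\epsilon^{1/4}|\log\epsilon|$. So
$\rho_{\epsilon}\to1$ in $C^{1}$ as $\epsilon\to0$.

The function $N(\rho_{\epsilon})=\rho_{\epsilon}^{2}(\frac12J+\psi_{\epsilon})$ is
positive and bounded in $L^{1}$, while its $L^{2}$ norm tends to infinity. By
(\ref{eq2.10}), $\Sigma(\rho_{\epsilon})$ stays bounded. By (\ref{eq2.1}) and
(\ref{eq2.9}), the metrics $\rho_{\epsilon}^{-4}g$ have $R>0$ and
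$\int|Rc|^{2}/\int R^{2}\to\frac38$.
\end{proof}

\section{Appendix: two calculations}

\subsection*{Proof of (\ref{eq5.1})}
By (\ref{eq2.2}),
\[
X=(k+2)\big(\langle S,B\rangle-\tfrac23\langle j,a\rangle\big)
+(k-1)\big(\tfrac23\|a\|^{2}-\|B\|^{2}\big).
\]
So the coefficients on the right side of (\ref{eq5.1}) are
\begin{align*}
\|B\|^{2}&:\quad\frac{-2(k-1)+3(2k-1)}{4k-1}=1,\\
\langle S,B\rangle&:\quad\frac{2(k+2)+10k-7}{4k-1}=3,\\
\|S\|^{2}&:\quad\frac{(10k-7)^{2}}{12(2k-1)(4k-1)}+c_{4}=1,\\
\|a\|^{2}&:\quad\frac{4(k-1)+3}{3(4k-1)}=\frac13,\\
\langle j,a\rangle&:\quad\frac{-4(k+2)+11-8k}{3(4k-1)}=-1,\\
\|j\|^{2}&:\quad\frac{(11-8k)^{2}}{36(4k-1)}+c_{3}-\frac23k^{2}c_{4}=-\frac5{12}.
\end{align*}
They agree with those in (\ref{eq2.5}).

\subsection*{Proof of (\ref{eq7.1})}
Subscripts denote Euclidean derivatives, and a dot denotes the $t$ derivative at
$0$ for the metric $|dx|^{2}+th$. Since $\tr h=0$, the measure has zero first
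variation, and
\begin{gather*}
\dot\Delta\varphi=-(h_{ij}\varphi_{j})_{i},\qquad
2\dot{Rc}_{ij}=h_{ik,jk}+h_{jk,ik}-\Delta h_{ij},\\
\dot R=h_{ij,ij},\qquad\dot Q=-\tfrac14\Delta\dot R .
\end{gather*}
By conformal covariance, the first derivative in (\ref{eq7.1}) is the variation of
$\int(8|\nabla v|^{2}+Rv^{2})$ in this metric. It equals
\[
\int h_{ij}\big(-8v_{i}v_{j}+(v^{2})_{ij}\big)dx=4\int\eta\kappa\,dx .
\]
In the same way, the second is the variation of the Paneitz energy of $U$:
\[
\int\Big(2\Delta U\,\dot\Delta U-4\dot{Rc}(\nabla U,\nabla U)
+\tfrac54\dot R|\nabla U|^{2}+\tfrac18U^{2}\Delta\dot R\Big)dx
=\int h_{ij}\Theta_{ij}\,dx,
\]
where
\[
\Theta_{ij}=2U_{j}(\Delta U)_{i}-4(U_{i}U_{k})_{kj}+2\Delta(U_{i}U_{j})
+\Big(\tfrac54|\nabla U|^{2}+\tfrac18\Delta(U^{2})\Big)_{ij}.
\]
Thus $\Theta=\Theta_{12}+\Theta_{21}$.

The function $v$ is even in $x_{3}$. So on $\Pi$, for $i,j\in\{1,2\}$, we have
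$U=U_{i}=U_{ij}=\Delta U=0$, $U_{3}=v$ and $U_{i3}=v_{i}$. Consequently, on $\Pi$,
\[
(U_{i}U_{k})_{k}=vv_{i},\qquad\Delta(U_{i}U_{j})=2v_{i}v_{j},\qquad
\tfrac54|\nabla U|^{2}+\tfrac18\Delta(U^{2})=\tfrac32v^{2}.
\]
These identities may be differentiated in tangential directions. Therefore
\[
\Theta_{ij}=-4(vv_{i})_{j}+4v_{i}v_{j}+3(vv_{i})_{j}=-(vv_{ij}-3v_{i}v_{j}),
\]
and $\Theta=-2\kappa$ on $\Pi\setminus\Lambda$.

\end{document}
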